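\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Rips}[1]{\mathcal{R}^{#1}}
\newcommand{\cB}{\overline{B}}
\newcommand{\diam}{\operatorname{diam}}
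\newcommand{\eps}{\varepsilon}
\newcommand{\Jung}{\mathrm{J}}

\title{Vietoris-Rips complexes in Heisenberg geometry:\\ Word metrics and a sub-Riemannian Latschev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Rips, the Vietoris-Rips complexes of a hyperbolic group are contractible at large scales. By a theorem of Latschev, those of a good approximation of a closed Riemannian manifold have the homotopy type of the manifold at small scales. We establish both statements in Heisenberg geometry, where balls fail to be convex at every scale. For every finite generating set of the integral Heisenberg group, and of any other group of polynomial growth of degree at most four, the Rips complex is contractible at all large scales. For every closed contact $3$-manifold with a sub-Riemannian or sub-Finsler metric, and for every closed strictly pseudoconvex CR manifold, the homotopy type is recovered at each small scale $\delta$ from any metric space at Gromov-Hausdorff distance less than $c\delta$, where $c$ depends on the dimension alone. Both results rest on a local form of Jung's theorem in the Heisenberg group, which we derive from the isoperimetric inequality.
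\end{abstract}

\tableofcontents

\section{Introduction}

The Vietoris-Rips complex $\Rips{\delta}(X)$ of a metric space $X$ has as its simplices the finite non-empty subsets of diameter at most $\delta$. Two lines of research, one in metric topology and one in geometric group theory, ask when this complex has the homotopy type one expects of it. The first concerns small scales and goes back to Hausmann \cite{Hau95} and Latschev.

\begin{theorem*}[Latschev \cite{Lat01}]
For every closed Riemannian manifold $M$ and every sufficiently small $\delta>0$, one can find $\eps>0$ such that $\Rips{\delta}(S)\simeq M$ for all metric spaces $S$ with $d_{GH}(S,M)<\eps$.
\end{theorem*}

This theorem has since been made quantitative \cite{Maj24} and extended to spaces of curvature bounded above \cite{KMT24}, as well as to such spaces with filtration functions \cite{OW26}. Komendarczyk \cite{Kom26} has isolated a sufficient hypothesis: finite sets should have centers as in Jung's theorem, and the centers of nested sets should be close to each other. The second condition is usually a consequence of the convexity of small balls. Under a local contractibility hypothesis, Dey and Plaut \cite{DP26} give statements in homology, one degree at a time, and leave the homotopy type open.

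We consider the problem for sub-Riemannian metrics. Already for a contact structure on a $3$-manifold, the methods that determine the homotopy type break down, for three reasons.
\begin{enumerate}
\item Geodesics fail to be unique at every scale. Hence there is no upper curvature bound, and the convexity radius is zero. In fact, the only geodesically convex subset of the Heisenberg group with non-empty interior is the whole group \cite{MR05}.
\item The metric does not become Euclidean under rescaling. Its tangent cone is the Heisenberg group, whose Hausdorff dimension is $4$.
\item Balls in the Heisenberg group are not convex for the affine structure either, since they have a dent at each pole.
\end{enumerate}

We show that the conclusion of Latschev's theorem holds nevertheless. Let $M$ be a closed connected contact manifold with a continuous family of norms on its contact distribution, and equip it with the resulting Carnot-Carath\'eodory metric. We call $M$ \emph{admissible} if $\dim M=3$, or if the norms are Euclidean and compatible with the symplectic structure of the distribution (Definition~\ref{def:contact}). The second class contains the strictly pseudoconvex CR manifolds with their Levi metrics, and in particular the Sasakian manifolds.

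\begin{theorem}[Latschev's theorem for contact manifolds]\label{thm:latschev}
For every $n\geq1$ there is a constant $c_n>0$ with the following property. Let $M$ be a closed admissible contact manifold of dimension $2n+1$. Then there exists $\delta_0>0$ such that
\[
\Rips{\delta}(S)\simeq M
\]
for all $0<\delta\leq\delta_0$ and all metric spaces $S$ with $d_{GH}(S,M)<c_n\delta$.
\end{theorem}

The case $S=M$ is the analogue of Hausmann's theorem. As in the Riemannian setting, the permitted error is linear in the scale, and $S$ may be finite.

The second line of research concerns large scales. Its starting point is the following result (see \cite[Ch.~III.$\Gamma$.3]{BH99}).

\begin{theorem*}[Rips]
Let $G$ be a hyperbolic group, with the word metric of any finite generating set. Then $\Rips{\delta}(G)$ is contractible for all sufficiently large $\delta$.
\end{theorem*}

The problem of finding other groups with this property was taken up by Zaremsky \cite{Zar22}, who pointed out that it was open even for $\Z^m$ with its standard generators. That case was settled by Virk \cite{Vir25}. Zaremsky \cite{Zar24} then improved the bound on $\delta$ by means of Jung's theorem for normed spaces. The next group to consider from the point of view of growth is the integral Heisenberg group. To our knowledge, the conclusion of Rips' theorem has not been established for any nilpotent group that is not virtually abelian.

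\begin{theorem}[Rips' theorem for the Heisenberg group]\label{thm:rips}
Let $G$ be the integral Heisenberg group $H_3(\Z)$ or, more generally, a finitely generated group of polynomial growth of degree at most $4$. Equip $G$ with the word metric of any finite generating set. Then $\Rips{\delta}(G)$ is contractible for all sufficiently large $\delta$.
\end{theorem}

The two theorems are linked by the real Heisenberg group $\He$, which is the small-scale limit of a contact manifold and the large-scale limit of $H_3(\Z)$. The Rips complexes of $\He$ itself are contractible for a soft reason: the dilations form a crushing in the sense of \cite{Hau95}. This says little about a lattice or a sample, on which dilations do not act. What is needed is that the complex at a \emph{fixed} scale keeps its homotopy type when distances are slightly perturbed. We deduce this from the following geometric statement, which is our main technical result. Admissibility of a Heisenberg group is defined as for contact manifolds. In dimension $3$ it allows every norm, including the polygonal ones that arise from generating sets.

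\begin{theorem}[Local Jung theorem]\label{thm:jung}
Let $n\geq1$ and $\eps_n=\frac{1}{7200(n+1)}$. For every $s>0$ there exists $\eta\in(0,s]$, depending only on $n$ and $s$, such that the following holds in every admissible Heisenberg group $\He$ of dimension $2n+1$. If $r>0$ and
\[
A\subset\cB(x,r),\qquad \diam A\leq(1+\eps_n)r,
\]
then there is a point $x'$ with $d(x,x')\leq sr$ and $A\subset \cB(x',(1-\eta)r)$.
\end{theorem}

Applied to a smallest enclosing ball, this gives a Jung inequality: the circumradius of a bounded set $A\subset\He$ is at most $\diam A/(1+\eps_n)$. The additional information is that an arbitrarily small move of the center suffices. This takes the place of convexity, and it removes the need to compare the centers of nested sets. We have made no attempt to optimize the constants.

Let us outline the proofs. In Section~\ref{sec:stability}, we show that the conclusion of Theorem~\ref{thm:jung} implies stability of Rips complexes in an arbitrary metric space. Shrinking a Rips complex by sending the vertices of a subdivision to centers is a technique of Majhi \cite{Maj24}. We use a variant of a subdivision of Oudot and Waas \cite[Section~7]{OW26}, whose vertices are pairs of a simplex and one of its vertices, and which allows each vertex to be moved only slightly.

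The geometry is contained in Section~\ref{sec:covectors}. Suppose that several geodesics of length $1$ issue from a point, and that their endpoints have mutual distances at most about $1$. We show that their initial covectors then lie in an open half-space. A geodesic is a straight segment or runs along an isoperimetric loop, and the proof distinguishes whether it covers more than half of its loop or not. In Section~\ref{sec:jung}, we integrate this infinitesimal statement to obtain Theorem~\ref{thm:jung}. Theorems~\ref{thm:latschev} and~\ref{thm:rips} follow in Section~\ref{sec:applications}. General contact metrics in dimension $5$ and higher are not covered (see Remark~\ref{rem:scope}).

\section{Background}\label{sec:background}

We collect here the facts on simplicial complexes and on Heisenberg geometry that will be used later.

\subsection{Simplicial complexes}

\begin{notation}
We do not distinguish a simplicial complex from its realization. A complex is \emph{flag} if every finite non-empty set of pairwise adjacent vertices is a simplex. Two simplicial maps $f,g\colon K\to L$ are \emph{contiguous} if $f(\sigma)\cup g(\sigma)$ is a simplex for every simplex $\sigma$. Contiguous maps are homotopic. We write $B(x,r)$ and $\cB(x,r)$ for open and closed balls.
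\end{notation}

\begin{recollection}\label{rec:homotopy}
We use two criteria for homotopy equivalences.
\begin{enumerate}[label=(\alph*)]
\item A simplicial map is a homotopy equivalence if the preimage of every closed simplex is contractible \cite[Theorem~A]{Qui73}.
\item If $f,g,h$ are composable maps such that $g\circ f$ and $h\circ g$ are homotopy equivalences, then so are $f$, $g$ and $h$. Indeed, $g$ then has a left and a right homotopy inverse.
\end{enumerate}
\end{recollection}

\begin{recollection}[Hausmann's theorem]\label{rec:hausmann}
For a closed Riemannian manifold $M$, there is $u_0>0$ such that, for all $0<u\leq u'\leq u_0$, we have $\Rips{u}(M)\simeq M$ and the inclusion $\Rips{u}(M)\subset\Rips{u'}(M)$ is a homotopy equivalence. See \cite{Hau95}, and \cite[Example~2.4, Proposition~5.1, Theorem~5.5]{Kom26} for this formulation.
\end{recollection}

\subsection{Heisenberg groups}

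\begin{recollection}\label{rec:heis}
Let $(V,\omega)$ be a symplectic vector space of dimension $2n$, with a norm $\|\cdot\|$. The associated \emph{Heisenberg group} is $\He=V\times\R$ with the product
\[
(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\omega(v,v')\bigr).
\]
The identity is $0$, and $g^{-1}=-g$. We write $g=(v_g,z_g)$ and call $z_g$ the \emph{height} of $g$. A piecewise $C^1$ curve $(\gamma,z)$ is \emph{horizontal} if $\dot z=\frac12\omega(\gamma,\dot\gamma)$, and its length is $\int\|\dot\gamma\|$. The infimum of the lengths of horizontal curves between two points is a left-invariant metric $d$. The dilations $\Delta_\rho(v,z)=(\rho v,\rho^2z)$, $\rho>0$, are automorphisms that multiply $d$ by $\rho$.

Multiplying $\omega$ and $z$ by the same non-zero constant does not change the isometry type. We always use this freedom to arrange that
\begin{equation}\label{eq:iso}
d\bigl(0,(0,z)\bigr)=\sqrt{|z|}.
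\end{equation}
In other words, the sharp isoperimetric inequality for closed curves in $V$ reads $|\text{area}|\leq\text{length}^2$.
\end{recollection}

\begin{definition}\label{def:admissible}
We call $(V,\omega,\|\cdot\|)$ and $\He$ \emph{admissible} if $n=1$, or if the norm is Euclidean and $\omega$ is a multiple of $\langle J\cdot,\cdot\rangle$ for an orthogonal complex structure $J$. We call an admissible $\He$ \emph{regular} if the unit sphere of the norm is smooth and has positive curvature.
\end{definition}

\begin{notation}
We give the vector space $V\times\R$ the norm $|(v,z)|=\max\{\|v\|,\frac12|z|\}$, and denote its dual norm by $|\cdot|_*$. Sums and convex combinations of points of $\He$ are taken in this vector space.
\end{notation}

\begin{lemma}\label{lem:basic}
For $g=(v,z)\in\He$, $g'\in\He$ and $w\in V$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|v\|\leq d(0,g)\leq\|v\|+\sqrt{|z|}$.
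\item \textup{(Dido's inequality)} $|z|\leq2\,d(0,g)^2$. In particular, $d(0,g)\leq1$ implies $|g|\leq1$.
\item $|\omega(v,w)|\leq16\|v\|\|w\|$.
\item If $|g|\leq1$ and $|g-g'|\leq1$, then $d(g,g')\leq5\sqrt{|g-g'|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (a) follows by projecting curves to $V$, and the upper bound from $g=(v,0)(0,z)$. For (b), the map $(v,z)\mapsto(-v,z)$ is an isometric automorphism, and $(v,z)(-v,z)=(0,2z)$. Thus $\sqrt{2|z|}\leq2\,d(0,g)$ by \eqref{eq:iso}. For (c), if $v$ and $w$ are unit vectors, then the commutator $(0,\omega(v,w))$ of $(v,0)$ and $(w,0)$ has distance at most $4$ from $0$. Finally,
\[
g^{-1}g'=\bigl(v_{g'}-v,\ z_{g'}-z-\tfrac12\omega(v,v_{g'}-v)\bigr),
\]
so (a) and (c) give $d(g,g')\leq|g-g'|+\sqrt{10|g-g'|}$. This implies (d).
\end{proof}

\subsection{Geodesics}

\begin{recollection}\label{rec:geodesics}
Let $\He$ be regular. An \emph{isoperimetric loop} with perimeter $P>0$, center $o\in V$ and sign $\chi\in\{\pm1\}$ is a smooth closed unit speed curve $\gamma\colon[0,P]\to V$ such that $\gamma(0)=0$, $\gamma(P/2)=2o$ and
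\begin{equation}\label{eq:loop}
\omega(\gamma(u)-o,\dot\gamma(u))=2\chi P,\qquad |\omega(\gamma(u)-o,w)|\leq2P\|w\|
\end{equation}
for all $u\in[0,P]$ and $w\in V$. We use the following classical fact.
\begin{quote}
Every $a\in\He$ with $d(0,a)=1$ is the endpoint of the horizontal lift, starting at $0$, of a straight segment of length $1$, or of $\gamma|_{[0,1]}$ for an isoperimetric loop $\gamma$ of perimeter $P\geq1$.
\end{quote}
For $n=1$, this is due to Busemann and Berestovskii \cite{Bus47,Ber94}. The loops are then the boundaries of the sets $o+RI$, where $R>0$ and $I=\{y\in V\mid\omega(y,w)\leq\|w\|\text{ for all }w\}$. In the Euclidean case, they are the circles in complex lines (see \cite[Ch.~13]{ABB20}). In both cases, \eqref{eq:loop} is immediate with some constant $R$ in place of $2P$. The loop then encloses the area $RP/2$. As it is extremal for the isoperimetric inequality, this area is $P^2$, so that $R=2P$.
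\end{recollection}

\begin{remark}
By \eqref{eq:loop}, the lift of an isoperimetric loop has height
\begin{equation}\label{eq:height}
\chi Pu+\tfrac12\omega(o,\gamma(u))
\end{equation}
at time $u$. It thus passes through $(2o,\chi P^2/2)$ at time $P/2$, and ends at $(0,\chi P^2)$.
\end{remark}

\subsection{Contact manifolds and groups of polynomial growth}

\begin{definition}\label{def:contact}
Let $M$ be a closed connected manifold with a smooth contact distribution $\mathcal D$, and let $\|\cdot\|_x$ be norms on the spaces $\mathcal D_x$ that depend continuously on $x$. A local contact form $\alpha$ defines a symplectic form $d\alpha|_{\mathcal D_x}$, which is unique up to a factor. We call $M$ \emph{admissible} if $(\mathcal D_x,d\alpha|_{\mathcal D_x},\|\cdot\|_x)$ is admissible for every $x$. The metric $d$ on $M$ is the infimum of the lengths of piecewise $C^1$ curves tangent to $\mathcal D$. By the Chow-Rashevskii theorem, it induces the manifold topology.
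\end{definition}

\begin{recollection}\label{rec:pansu}
Let $G$ be a finitely generated group of polynomial growth, with a word metric $d$. By Gromov's theorem \cite{Gro81}, $G$ has a torsion-free nilpotent subgroup $N$ of finite index. By Pansu's theorem \cite{Pan83} (see also \cite{Bre14}), the spaces $(G,d/r)$ converge in the pointed Gromov-Hausdorff sense as $r\to\infty$. The limit is the Carnot group associated with $N$, with the Carnot-Carath\'eodory metric of some norm on its first layer.

The degree of growth is $\sum_i i\operatorname{rank}(N_i/N_{i+1})$, where $(N_i)$ is the lower central series \cite{Bas72}. If it is at most $4$, then $N$ is abelian or a lattice in the $3$-dimensional Heisenberg group. The limit is then a finite-dimensional normed space or a Heisenberg group with $n=1$.
\end{recollection}

\section{Stability from the local Jung property}\label{sec:stability}

This section concerns an arbitrary metric space $X$. We first give a name to the conclusion of Theorem~\ref{thm:jung}.

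\begin{definition}
Let $\eps,s,r>0$ and $0<\eta<1$. We say that $X$ has the \emph{local Jung property} $\Jung(\eps,s,\eta)$ \emph{at scale} $r$ if, for all $x\in X$ and all $A\subset\cB(x,r)$ with $\diam A\leq(1+\eps)r$, there is a point $x'\in \cB(x,sr)$ such that $A\subset\cB(x',(1-\eta)r)$.
\end{definition}

\begin{example}\label{ex:normed}
A normed space of dimension $m\geq1$ has property $\Jung\bigl(\frac1{2m},s,\frac{s}{4(m+1)}\bigr)$ at all scales, for every $s\leq1$. Indeed, a non-empty set $A$ as in the definition lies in a ball $\cB(c,r')$ with $r'=\frac{m}{m+1}\diam A\leq\frac{2m+1}{2m+2}r$, by Bohnenblust's theorem \cite{Boh38}. Then $\|c-x\|\leq2r$, and $x'=x+\frac s2(c-x)$ has the required properties by the convexity of the norm.
\end{example}

The main result of this section determines the homotopy type of every flag complex that lies between two nearby scales. Compare \cite[Theorem~6.1]{Kom26} for a statement of this form for spaces with centers.

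\begin{theorem}\label{thm:stability}
Suppose that $X$ has property $\Jung(\eps,s,\eta)$ at scale $r$, where $2s\leq\eps$. Let $\pi\colon Z\to X$ be a surjection of sets, with a section $j$. Let $K$ be a flag complex with vertex set $Z$ such that, for all $y,y'\in Z$,
\[
d(\pi y,\pi y')\leq(1-\eta)r\ \Longrightarrow\ \{y,y'\}\in K\ \Longrightarrow\ d(\pi y,\pi y')\leq r .
\]
Then $j\colon\Rips{(1-\eta)r}(X)\to K$ is a homotopy equivalence.
\end{theorem}

\begin{corollary}\label{cor:inclusions}
Let $0<\delta\leq\delta'$. If $X$ has property $\Jung(\eps,s,\eta)$ at all scales in $[\delta,\delta']$, where $2s\leq\eps$, then the inclusion $\Rips{\delta}(X)\subset\Rips{\delta'}(X)$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
Let $r\in[\delta,\delta']$ and $(1-\eta)r\leq r'\leq r$. Applying the theorem with $Z=X$ to $K=\Rips{r'}(X)$ and to $K=\Rips{r}(X)$, we see that $\Rips{r'}(X)\subset\Rips{r}(X)$ is a homotopy equivalence. The inclusion in question is a finite composition of such inclusions.
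\end{proof}

\subsection{The complex of pointed simplices}

The following construction is a variant of the alternative subdivision of \cite[Section~7]{OW26}, in which we drop the requirement that the simplices be nested.

\begin{construction}
For a simplicial complex $K$, let $DK$ be the complex whose vertices are the pairs $(\sigma,y)$ with $\sigma\in K$ and $y\in\sigma$. A finite set of such pairs $(\sigma_i,y_i)$ is a simplex if $y_i\in\sigma_l$ for all $i$ and $l$. A simplicial map $f\colon K\to L$ induces a simplicial map $Df\colon DK\to DL$. We denote by $q_K\colon DK\to K$ the simplicial map $(\sigma,y)\mapsto y$.
\end{construction}

\begin{lemma}\label{lem:pointed}
The map $q_K$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The preimage of a closed simplex $\tau$ is the full subcomplex on the vertices $(\sigma,y)$ with $y\in\tau$. On this subcomplex, the identity is contiguous to the map $(\sigma,y)\mapsto(\tau,y)$, whose image is a single simplex. Hence the preimage is contractible, and Recollection~\ref{rec:homotopy}(a) applies.
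\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Write $L=\Rips{(1-\eta)r}(X)$. For a vertex $(\sigma,y)$ of $DK$, consider the set
\[
A(\sigma,y)=\{a\in\cB(\pi y,r)\mid d(a,\pi\sigma)\leq sr\}.
\]
Since $\diam\pi\sigma\leq r$, its diameter is at most $(1+2s)r\leq(1+\eps)r$. We can therefore choose a point $\Theta(\sigma,y)\in\cB(\pi y,sr)$ that is within $(1-\eta)r$ of every point of $A(\sigma,y)$.

Let $(\sigma,y)$ and $(\sigma',y')$ be vertices of a common simplex of $DK$, possibly equal. As $y'\in\sigma$, we have $\pi y'\in A(\sigma,y)$, and hence
\begin{equation}\label{eq:oldnew}
d\bigl(\Theta(\sigma,y),\pi y'\bigr)\leq(1-\eta)r .
\end{equation}
With the roles exchanged, this shows that $\Theta(\sigma',y')\in\cB(\pi y,r)$. Moreover, $\Theta(\sigma',y')$ is within $sr$ of $\pi y'\in\pi\sigma$. So it belongs to $A(\sigma,y)$ as well, and
\begin{equation}\label{eq:newnew}
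d\bigl(\Theta(\sigma,y),\Theta(\sigma',y')\bigr)\leq(1-\eta)r .
\end{equation}
By \eqref{eq:newnew}, $\Theta$ is a simplicial map $DK\to L$. Consider the sequence
\[
DL\xrightarrow{\ Dj\ }DK\xrightarrow{\ \Theta\ }L\xrightarrow{\ j\ }K .
\]
Since $K$ and $L$ are flag, \eqref{eq:oldnew} and \eqref{eq:newnew} show that $j\circ\Theta$ is contiguous to $q_K$, and that $\Theta\circ Dj$ is contiguous to $q_L$. The claim follows from Lemma~\ref{lem:pointed} and Recollection~\ref{rec:homotopy}(b).
\end{proof}

\subsection{Passing to nearby spaces}

The local Jung property involves only one ball at a time. It can therefore be transported along local approximations, which need not be compatible with each other.

\begin{definition}
A \emph{$\theta$-chart} of $X$ at $(x,r)$ in a metric space $Y$ is a map $\psi\colon\cB(x,r)\to Y$, not necessarily continuous, that changes distances by at most $\theta r$, and such that every point of $\cB(\psi x,r/2)$ is within $\theta r$ of a point in the image of $\psi$.
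\end{definition}

\begin{lemma}\label{lem:transfer}
Let $0<\eta\leq s\leq\frac14$ and $\theta=\eta/8$. Suppose that, for every $x\in X$, there is a $\theta$-chart at $(x,r)$ in some space that has property $\Jung(\eps,s,\eta)$ at all scales. Then $X$ has property $\Jung(\eps,2s,\eta/2)$ at scale $r$.
\end{lemma}

\begin{proof}
Let $A\subset\cB(x,r)$ have diameter at most $(1+\eps)r$. Let $\psi$ be the chart at $(x,r)$, and put $r'=(1+\theta)r$. Then $\psi A\subset\cB(\psi x,r')$ and $\diam\psi A\leq(1+\eps)r'$. Hence there is a point $y$ with $d(\psi x,y)\leq sr'\leq r/2$ and $\psi A\subset\cB(y,(1-\eta)r')$. Choose $x'\in\cB(x,r)$ with $d(\psi x',y)\leq\theta r$. Then
\[
d(x,x')\leq sr'+2\theta r\leq(s+3\theta)r\leq2sr,
\]
and for $a\in A$,
\[
d(x',a)\leq(1-\eta)r'+2\theta r\leq(1-\eta+3\theta)r\leq(1-\eta/2)r.\qedhere
\]
\end{proof}

\section{Geodesics with nearby endpoints}\label{sec:covectors}

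Throughout this section, $\He$ is a regular Heisenberg group of dimension $2n+1$, and $\Sigma=\{a\in\He\mid d(0,a)=1\}$ is its unit sphere. We set
\[
k=2n+2,\qquad \eps_0=\frac1{1200k}=3\eps_n .
\]

\begin{construction}\label{con:covector}
For every $a\in\Sigma$, fix a curve $\gamma$ as in Recollection~\ref{rec:geodesics}. We define a linear form $\lambda_a$ on $V\times\R$, the \emph{covector} of $a$. If $\gamma$ is a segment, let $p$ be the differential of the norm at $v_a$, and put $\lambda_a(b)=p(v_b)$. If $\gamma$ is a loop with perimeter $P_a$, center $o_a$ and sign $\chi_a$, put
\[
\lambda_a(b)=\frac{\chi_a}{2P_a}\bigl(z_b+\omega(v_b,o_a)\bigr).
\]
By \eqref{eq:loop} and $P_a\geq1$, we have in both cases
\begin{equation}\label{eq:bound}
|\lambda_a(b)|\leq\|v_b\|+\tfrac12|z_b|\leq2|b| .
\end{equation}
We call $a$ \emph{long} if $\gamma$ is a loop with $P_a<2$, so that the geodesic covers more than half of it. Otherwise, we call $a$ \emph{short}.
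\end{construction}

The covector controls the distance to $a$ when the origin is moved. This is the first variation formula, which we prove in Appendix~\ref{app:variation}.

\begin{lemma}\label{lem:variation}
For $a\in\Sigma$ and $e\in V\times\R$, we have $d(he,a)\leq1-h\lambda_a(e)+o(h)$ as $h\to0$.
\end{lemma}

Our goal in this section is the following result.

\begin{theorem}\label{thm:halfspace}
Let $A\subset\Sigma$ satisfy $\diam A\leq1+\eps_0$. Then there exists $e\in V\times\R$ with $|e|=1$ such that $\lambda_a(e)\geq\eps_0$ for all $a\in A$.
\end{theorem}

If balls were convex, one would move the origin towards an average of the points of $A$. Every ball $\cB(a,1)$, $a\in A$, has the origin on its boundary and almost contains $A$, so this move would lead into all of them. We will see that the reasoning remains valid for short points, although balls are not convex. For a long point $a$, the origin lies in a dent of $\cB(a,1)$, and the reasoning fails. We treat the long points together, by averaging.

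\subsection{Short points}

\begin{lemma}\label{lem:short}
Let $a\in\Sigma$ be short. Then $\lambda_a(a)\geq\frac12$, and $\lambda_a(b)\geq-2\eps_0$ for all $b\in\He$ with $d(a,b)\leq1+\eps_0$.
\end{lemma}

\begin{proof}
For a segment, $\lambda_a(a)=1$ and $\lambda_a(b)=1-p(v_a-v_b)\geq-\eps_0$.

Now let $a$ come from a loop with data $P\geq2$, $o$ and $\chi$. By \eqref{eq:height}, we have $\omega(v_a,o)=2\chi P-2z_a$. Since $|z_a|\leq2$ by Dido's inequality,
\[
\lambda_a(a)=1-\frac{\chi z_a}{2P}\geq1-\frac1P\geq\frac12 .
\]
For the second claim, continue the lift of the loop beyond $a$, up to its halfway point $a^*=(2o,\chi P^2/2)$. Then $d(a,a^*)\leq P/2-1$, and thus $d(b,a^*)\leq P/2+\eps_0$. The height of $b^{-1}a^*$ is
\[
\chi P^2/2-z_b-\omega(v_b,o)=\chi\bigl(P^2/2-2P\lambda_a(b)\bigr).
\]
Dido's inequality gives $P^2/2-2P\lambda_a(b)\leq2(P/2+\eps_0)^2$. That is, $\lambda_a(b)\geq-\eps_0-\eps_0^2/P\geq-2\eps_0$.
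\end{proof}

\subsection{Long points}

For a long point $a$, we write $m_a=o_a-\frac12v_a$.

\begin{lemma}\label{lem:long}
Let $a=(v,z)$ be long, with data $P$, $o$, $m$ and $\chi$. Then, for all $w\in V$,
\begin{equation}\label{eq:long}
\begin{gathered}
\chi z\geq P,\qquad \|v\|\leq P-1,\qquad \|m\|\leq\tfrac14(2-P),\\
|\omega(o,w)|\leq2P\|w\|,\qquad|\omega(v,w)|\leq4P\|w\| .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The remainder of the loop has length $P-1$, so
\begin{equation}\label{eq:pole}
d\bigl(a,(0,\chi P^2)\bigr)\leq P-1 .
\end{equation}
This gives $\|v\|\leq P-1$. By Dido's inequality, it also gives
\[
\chi z\geq P^2-2(P-1)^2=P+(P-1)(2-P)\geq P .
\]
The loop passes through $2o$ at time $P/2$ and through $v$ at time $1$, so $\|2m\|\leq1-P/2$. The last two inequalities follow from \eqref{eq:loop} at $u=0$ and $u=1$.
\end{proof}

Long points of opposite signs can be close to each other only if their geodesics cover little more than half a loop.

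\begin{lemma}\label{lem:opposite}
Let $a$ and $b$ be long points with $\chi_a=1$, $\chi_b=-1$ and $d(a,b)\leq1+\eps_0$. Then
\[
P_a+P_b\geq3.41\qquad\text{and}\qquad\tfrac12\omega(v_b,v_a)\geq P_a+P_b-2.01 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:iso}, \eqref{eq:pole} and the triangle inequality,
\[
\frac{P_a+P_b}{\sqrt2}\leq\sqrt{P_a^2+P_b^2}=d\bigl((0,P_a^2),(0,-P_b^2)\bigr)\leq(P_a-1)+(1+\eps_0)+(P_b-1).
\]
Hence $P_a+P_b\geq(2+\sqrt2)(1-\eps_0)\geq3.41$, as $\eps_0<10^{-3}$. Dido's inequality for $b^{-1}a$ reads
\[
z_a-z_b-\tfrac12\omega(v_b,v_a)\leq2(1+\eps_0)^2\leq2.01,
\]
and $z_a-z_b\geq P_a+P_b$ by \eqref{eq:long}.
\end{proof}

\begin{proposition}\label{prop:long}
Let $a_1,\dots,a_l$ be long points with mutual distances at most $1+\eps_0$. Let $\nu_1,\dots,\nu_l\geq0$ have sum $t>0$, and put $\Lambda=\sum_i\nu_i\lambda_{a_i}$. Then $\Lambda(c)\geq t/40$ for some convex combination $c$ of the points $a_i$.
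\end{proposition}

\begin{proof}
Give $a_i$ the weight $\nu_i/(2P_{a_i})$. Let $\alpha$ and $\beta$ be the total weights of the points of sign $+1$ and $-1$, respectively. Since $P_{a_i}<2$, we have $\alpha+\beta\geq t/4$. Replacing $\omega$ and $z$ by their negatives exchanges the two signs and leaves all values $\lambda_a(b)$ unchanged. We may therefore assume that $\alpha\geq\beta$, so that $\alpha\geq t/8$.

Let $v_\pm,z_\pm,o_\pm,m_\pm,P_\pm$ be the weighted averages of the corresponding data over the points of sign $\pm1$. If $\beta=0$, all terms with the factor $\beta$ below are to be omitted. For a fixed sign, the conditions \eqref{eq:long} are convex in the data, so they also hold for these averages. We take $c=(v_+,z_+)$. Then
\begin{align*}
\Lambda(c)&=\alpha\bigl(z_++\omega(v_+,o_+)\bigr)-\beta\bigl(z_++\omega(v_+,o_-)\bigr)\\
&=(\alpha-\beta)\bigl(z_++\omega(v_+,o_+)\bigr)+\beta\,\omega(v_+,o_+-o_-).
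\end{align*}

For the first term, \eqref{eq:long} provides two estimates,
\[
|\omega(v_+,o_+)|\leq2P_+(P_+-1)\qquad\text{and}\qquad|\omega(v_+,o_+)|=|\omega(v_+,m_+)|\leq P_+(2-P_+).
\]
The smaller of the numbers $2(P_+-1)$ and $2-P_+$ is at most $\frac23$. As $z_+\geq P_+\geq1$, it follows that
\[
z_++\omega(v_+,o_+)\geq\tfrac13P_+\geq\tfrac13 .
\]

For the second term, suppose that $\beta>0$, and let $Q=P_++P_-$. Averaging Lemma~\ref{lem:opposite} over all pairs of opposite signs gives $Q\geq3.41$ and $\frac12\omega(v_-,v_+)\geq Q-2.01$. By \eqref{eq:long},
\[
|\omega(v_+,m_+-m_-)|\leq P_+(4-Q)\leq2(4-Q).
\]
Therefore
\[
\omega(v_+,o_+-o_-)=\tfrac12\omega(v_-,v_+)+\omega(v_+,m_+-m_-)\geq3Q-10.01\geq\tfrac15 .
\]
Altogether, $\Lambda(c)\geq\frac13(\alpha-\beta)+\frac15\beta\geq\frac15\alpha\geq t/40$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:halfspace}}

\begin{proof}
We may assume that $A$ is non-empty. We claim that every element $\Lambda$ of the convex hull of $\{\lambda_a\mid a\in A\}$ satisfies $|\Lambda|_*\geq\eps_0$. The theorem then follows by separating this convex hull from the open ball of radius $\eps_0$ in the dual space.

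The dual space has dimension $k-1$. By Carath\'eodory's theorem, we can write $\Lambda=\sum_{i=1}^k\nu_i\lambda_{a_i}$ with $a_i\in A$, $\nu_i\geq0$ and $\sum_i\nu_i=1$. Every convex combination $c$ of the points $a_i$ satisfies $|c|\leq1$, so it suffices to find one with $\Lambda(c)\geq\eps_0$. Let $t$ be the sum of the $\nu_i$ over the long points.

Suppose first that $t\geq\frac1{10k}$, and let $c$ be the point that Proposition~\ref{prop:long} provides for the long points. By Lemma~\ref{lem:short} and linearity, $\lambda_{a_i}(c)\geq-2\eps_0$ for every short $a_i$. Hence
\[
\Lambda(c)\geq\frac1{400k}-2\eps_0=\eps_0 .
\]
If $t<\frac1{10k}$, then some short point $a_i$ has $\nu_i\geq\frac9{10k}$. By Lemma~\ref{lem:short} and \eqref{eq:bound},
\[
\Lambda(a_i)\geq\frac9{20k}-2\eps_0-2t\geq\frac1{4k}-2\eps_0\geq\eps_0 .\qedhere
\]
\end{proof}

\section{The local Jung theorem}\label{sec:jung}

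We now move the center in the direction provided by Theorem~\ref{thm:halfspace}. None of the constants so far depends on the norm, which will allow us to remove the regularity assumption at the end.

\begin{proof}[Proof of Theorem~\ref{thm:jung} for regular $\He$]
After a translation and a dilation, we may assume that $x=0$ and $r=1$. Choose $t_0\in(0,1)$ so small that $s_0=t_0+\sqrt{2t_0}$ is at most $\min\{s,\frac12\}$, and that the conditions
\[
|a|\leq1,\qquad|g-a|\leq5t_0,\qquad|\rho-1|\leq s_0
\]
on $a,g\in\He$ and $\rho>0$ imply
\begin{equation}\label{eq:choice}
d(a,\Delta_{1/\rho}g)\leq\eps_n\qquad\text{and}\qquad|1/\rho-1|\leq\eps_0/2 .
\end{equation}
By Lemma~\ref{lem:basic}(d), this can be done with $t_0$ depending only on $n$ and $s$. We put $\eta=\eps_0t_0/2$.

Let $A^*$ be the set of points of $\Sigma$ that are within $\eps_n$ of a point of $A$. Its diameter is at most $1+3\eps_n=1+\eps_0$. By Theorem~\ref{thm:halfspace}, there is $e=(\xi,\zeta)$ with $|e|=1$ and $\lambda_b(e)\geq\eps_0$ for all $b\in A^*$. The curve $t\mapsto te$ is a one-parameter subgroup, and $d(0,te)\leq s_0$ for $0\leq t\leq t_0$. We claim that $x'=t_0e$ has the required property.

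Fix $a\in A$ and let $f(t)=d(te,a)$. This function is continuous, with $f(0)\leq1$ and $f\leq1+s_0$ on $[0,t_0]$. Consider a time $t\in[0,t_0]$ at which $\rho=f(t)\geq1-t_0$. The point
\[
g=(te)^{-1}a=\bigl(v_a-t\xi,\ z_a-t\zeta-\tfrac t2\omega(\xi,v_a)\bigr)
\]
satisfies $d(0,g)=\rho$, and $|g-a|\leq5t$ by Lemma~\ref{lem:basic}(c). By \eqref{eq:choice}, the point $b=\Delta_{1/\rho}g$ lies in $A^*$. Lemma~\ref{lem:variation} now gives
\[
f(t+h)=d(he,g)=\rho\,d(h\Delta_{1/\rho}e,b)\leq f(t)-h\lambda_b(\xi,\zeta/\rho)+o(h).
\]
By \eqref{eq:bound} and \eqref{eq:choice}, we have $\lambda_b(\xi,\zeta/\rho)\geq\lambda_b(e)-|1/\rho-1|\geq\eps_0/2$. Thus the upper right derivative of $f$ is at most $-\eps_0/2$ at every time in $[0,t_0]$ at which $f\geq1-t_0$.

Let $t_1$ be the largest $t\in[0,t_0]$ with $f(t)\leq1-\eps_0t/2$. On $(t_1,t_0]$, we have $f\geq1-t_0$, so the bound on the derivative applies there. It follows that
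\[
f(t_0)\leq f(t_1)-\tfrac{\eps_0}2(t_0-t_1)\leq1-\eta,
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jung} in general]
Only the case $n=1$ remains. Let $\eta'$ be the constant that the regular case provides for $s'=\min\{s/2,\frac14\}$, and let $\theta=\eta'/8$. Choose a norm $\|\cdot\|'$ whose unit circle is smooth and positively curved, and such that $\|\cdot\|\leq\|\cdot\|'\leq(1+\theta/2)\|\cdot\|$. The corresponding metrics satisfy $d\leq d'\leq(1+\theta/2)d$. Hence the identity restricts, at every $(x,r)$, to a $\theta$-chart of $(\He,d)$ in $(\He,d')$, and the latter space is isometric to a regular Heisenberg group. By Lemma~\ref{lem:transfer}, the theorem holds with $\eta=\eta'/2$.
\end{proof}

\section{Rips complexes of groups and of contact manifolds}\label{sec:applications}

It remains to combine the local Jung theorem with the results of Section~\ref{sec:stability}.

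\subsection{Large scales}

By Recollection~\ref{rec:pansu}, Theorem~\ref{thm:rips} for infinite groups is a special case of the following result. For finite groups it is trivial.

\begin{theorem}\label{thm:large}
Let $X$ be a metric space with a transitive group of isometries. Suppose that, as $r\to\infty$, the spaces $(X,d/r)$ converge in the pointed Gromov-Hausdorff sense to an admissible Heisenberg group, or to a non-zero finite-dimensional normed space. Then $\Rips{\delta}(X)$ is contractible for all sufficiently large $\delta$.
\end{theorem}

\begin{proof}
Let $Y$ be the limit. By Theorem~\ref{thm:jung} or Example~\ref{ex:normed}, $Y$ has property $\Jung(\eps,\eps/4,\eta)$ at all scales, for some $0<\eps\leq1$ and $0<\eta\leq\eps/4$. Put $\theta=\eta/8$. The space $Y$ is isometric to its rescalings. By the definition of pointed convergence (see \cite[Ch.~8]{BBI01}), there is thus $r_0>0$ such that $X$ has a $\theta$-chart in $Y$ at $(x,r)$ for all $r\geq r_0$. This holds at first for the base point $x$, and then for all $x$ by transitivity.

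By Lemma~\ref{lem:transfer}, $X$ has property $\Jung(\eps,\eps/2,\eta/2)$ at all scales $r\geq r_0$. By Corollary~\ref{cor:inclusions}, the inclusion $\Rips{\delta}(X)\subset\Rips{\delta'}(X)$ is a homotopy equivalence whenever $r_0\leq\delta\leq\delta'$. A map from a sphere to $\Rips{\delta}(X)$ has its image in a finite subcomplex, and this subcomplex lies in a single simplex of $\Rips{\delta'}(X)$ for large $\delta'$. The map is therefore null-homotopic in $\Rips{\delta}(X)$. By Whitehead's theorem, $\Rips{\delta}(X)$ is contractible.
\end{proof}

\subsection{Small scales}

For contact manifolds, the charts come from Darboux's theorem. The verification is given in Appendix~\ref{app:darboux}.

\begin{lemma}\label{lem:darboux}
Let $M$ be a closed admissible contact manifold of dimension $2n+1$, and let $0<\theta\leq1$. Then there is $r_0>0$ such that, for all $x\in M$ and $0<r\leq r_0$, the space $M$ has a $\theta$-chart at $(x,r)$ in some admissible Heisenberg group of dimension $2n+1$.
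\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:latschev}]
Apply Theorem~\ref{thm:jung} with $s=\eps_n/4$, and then Lemmas~\ref{lem:darboux} and~\ref{lem:transfer}. We obtain $\eta\in(0,1)$, depending only on $n$, and $r_0>0$, such that $M$ has property $\Jung(\eps_n,\eps_n/2,\eta)$ at all scales $r\leq r_0$. By Corollary~\ref{cor:inclusions}, all inclusions between the complexes $\Rips{r}(M)$, $0<r\leq r_0$, are homotopy equivalences.

We first identify their homotopy type. Let $d'$ be the distance of a Riemannian metric on $M$. As $M$ is compact, $d$ and $d'$ are uniformly equivalent. We can therefore choose, in this order, positive numbers $u_2\leq u_0$, $r_1\leq r_0$ and $u_1\leq u_2$ such that
\[
\Rips{u_1}(M,d')\subset\Rips{r_1}(M,d)\subset\Rips{u_2}(M,d')\subset\Rips{r_0}(M,d),
\]
where $u_0$ is as in Recollection~\ref{rec:hausmann}. Both compositions of two consecutive inclusions are homotopy equivalences. By Recollection~\ref{rec:homotopy}(b), so are all three inclusions. Hence $\Rips{r}(M)\simeq M$ for $0<r\leq r_0$.

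Now put $c_n=\eta/4$ and $\delta_0=r_0/2$. Let $0<\delta\leq\delta_0$ and $d_{GH}(S,M)<c_n\delta$. Then there is a correspondence $Z\subset M\times S$ of distortion less than $\eta\delta/2$. Set $r=\delta/(1-\eta/2)\leq r_0$, so that $\delta$ is the midpoint of the interval $[(1-\eta)r,r]$. For $(x,y),(x',y')\in Z$, we obtain
\begin{equation}\label{eq:sandwich}
d(x,x')\leq(1-\eta)r\ \Longrightarrow\ d(y,y')<\delta,\qquad d(y,y')\leq\delta\ \Longrightarrow\ d(x,x')\leq r .
\end{equation}
Let $K$ be the flag complex on $Z$ in which $(x,y)$ and $(x',y')$ are adjacent if $d(y,y')\leq\delta$. The projection $K\to\Rips{\delta}(S)$ is a homotopy equivalence, since any section of $Z\to S$ is inverse to it up to contiguity. By \eqref{eq:sandwich}, Theorem~\ref{thm:stability} applies to the projection $Z\to M$. We conclude that
\[
\Rips{\delta}(S)\simeq K\simeq\Rips{(1-\eta)r}(M)\simeq M .\qedhere
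\]
\end{proof}

\begin{remark}
By \eqref{eq:sandwich}, the same proof applies to the open Rips complex of $S$, whose simplices have diameter less than $\delta$. For word metrics, every open Rips complex at a positive scale is also a closed one. Both main theorems thus hold for either convention.
\end{remark}

\begin{remark}\label{rem:scope}
Admissibility enters only through Recollection~\ref{rec:geodesics}, by which every geodesic other than a segment extends to an isoperimetric loop. For $n\geq2$, this fails for general norms, and already for Euclidean norms that are not compatible with $\omega$. Our proof therefore covers neither arbitrary contact sub-Riemannian metrics in dimension at least $5$, nor word metrics on the higher integral Heisenberg groups.
\end{remark}

\appendix
\section{Remaining proofs}

\subsection{The first variation formula}\label{app:variation}

\begin{proof}[Proof of Lemma~\ref{lem:variation}]
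Write $e=(\xi,\zeta)$, and let $\gamma\colon[0,1]\to V$ be the curve chosen for $a$. Let $p_u$ be the differential of the norm at $\dot\gamma(u)$. For a segment, $p_u$ is constant, and we put $\kappa=0$. For a loop, we put $\kappa=\chi_a/(2P_a)$. By \eqref{eq:loop}, the form $\kappa\,\omega(\gamma(u)-o_a,\cdot)$ has dual norm $1$ and takes the value $1$ at $\dot\gamma(u)$, so it equals $p_u$. In both cases,
\[
\tfrac{d}{du}p_u=\kappa\,\omega(\dot\gamma(u),\cdot)\qquad\text{and}\qquad\lambda_a(e)=p_0(\xi)+\kappa\zeta .
\]

As $\omega$ is non-degenerate, there is a smooth map $w\colon[0,1]\to V$ that vanishes at both ends and satisfies $\int_0^1\omega(w,\dot\gamma)\neq0$. Consider the curves
\[
\gamma_{h,y}(u)=\gamma(u)+h(1-u)\xi+y\,w(u),
\]
which run from $h\xi$ to $v_a$. The horizontal lift of $\gamma_{h,y}$ that starts at $he$ ends at height
\[
F(h,y)=h\zeta+\tfrac12\int_0^1\omega(\gamma_{h,y},\dot\gamma_{h,y}).
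\]
We have $F(0,0)=z_a$, and integration by parts gives $\partial_yF(0,0)=\int_0^1\omega(w,\dot\gamma)\neq0$. By the implicit function theorem, there is a smooth function $y(h)$ with $y(0)=0$ and $F(h,y(h))=z_a$ for small $h$. Hence $d(he,a)$ is at most the length $\ell(h)$ of $\gamma_{h,y(h)}$, where $\ell(0)=1$.

Let $W$ be the derivative of $\gamma_{h,y(h)}$ with respect to $h$ at $h=0$. Then $W(0)=\xi$ and $W(1)=0$. We differentiate the identity $F(h,y(h))=z_a$ and integrate by parts. As $\gamma(0)=0$ and $W(1)=0$, there are no boundary terms, and we obtain $\zeta+\int_0^1\omega(W,\dot\gamma)=0$. Consequently,
\[
\ell'(0)=\int_0^1p_u(\dot W(u))\,du=-p_0(\xi)-\kappa\int_0^1\omega(\dot\gamma,W)=-p_0(\xi)-\kappa\zeta=-\lambda_a(e).\qedhere
\]
\end{proof}

\subsection{Charts from Darboux's theorem}\label{app:darboux}

\begin{proof}[Proof of Lemma~\ref{lem:darboux}]
Put $\mu=1+\theta/2$ and fix $q\in M$. By Darboux's theorem, there is a diffeomorphism $\psi$ from a neighborhood $U$ of $q$ onto an open subset of $V\times\R$, with $\psi(q)=0$, that carries $\mathcal D$ to the horizontal distribution. Projecting horizontal vectors to $V$, we may regard $\|\cdot\|_y$, $y\in U$, as a continuous family of norms on $V$. Since $\psi$ preserves the symplectic forms up to a factor, $(V,\omega,\|\cdot\|_q)$ is admissible. Let $\He$ be the admissible Heisenberg group defined by the norm $\|\cdot\|=\sqrt\mu\,\|\cdot\|_q$. After shrinking $U$, we have
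\[
\|\cdot\|_y\leq\|\cdot\|\leq\mu\|\cdot\|_y\qquad\text{for all }y\in U .
\]

Choose $\rho>0$ with $B_M(q,3\rho)\subset U$ and $B_{\He}(0,6\rho)\subset\psi(U)$, and let $y,y'\in B_M(q,\rho)$. Almost minimizing curves from $y$ to $y'$ stay in $U$, so $d(\psi y,\psi y')\leq\mu\,d(y,y')$. In particular, $\psi y$ and $\psi y'$ lie in $B_{\He}(0,2\rho)$. Almost minimizing curves between them therefore stay in $\psi(U)$, which gives $d(y,y')\leq d(\psi y,\psi y')$.

Now let $x\in B_M(q,\rho/2)$ and $r\leq\rho/2$. On $\cB(x,r)$, the map $\psi$ changes distances by at most $(\mu-1)2r=\theta r$. A point of $\cB(\psi x,r/2)$ is joined to $\psi x$ by a horizontal curve of length at most $r$. This curve lies in $\psi(U)$, and its preimage has length at most $r$. Hence $\cB(\psi x,r/2)\subset\psi(\cB(x,r))$, and $\psi$ restricts to a $\theta$-chart at $(x,r)$. Finitely many of the balls $B_M(q,\rho/2)$ cover $M$, and we take $r_0$ to be the least of their radii.
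\end{proof}

\end{document}
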